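\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{8pt}}
\newcommand{\Ar}{\mathcal{A}_r}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\M}{\overline{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
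\newcommand{\fn}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{\Large\bf A refinement of the quantum cohomology\\ of the symmetric product of $\Ar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divisor operators of the orbifold $[\Sym^n(\Ar)]$ agree with those of the relative Gromov-Witten theory of $\Ar\times\bP^1$. That theory is a limit of the relative theory of the fivefold $\Ar\times\bC^2\times\bP^1$, taken equivariantly for the torus preserving the volume form of $\Ar\times\bC^2$. We determine the quantum ring of this refined theory, for all $n$ and $r$ and to all orders in the genus. After a change of basis, the ring is generated by one explicit vertex operator, and the exponentials of the divisor operators are products of reflection operators of the deformed Virasoro algebra. Thus the genus expansion sums to rational functions of the exponentiated torus weights, as M-theory predicts. We also obtain a closed formula for a series of quintuple Hodge integrals.
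\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Overview}
\subsection{Results}
Let $\Ar$ be the minimal resolution of $\bC^2/\mu_{r+1}$, with torus weights $t_1,t_2$ on $\bC^2$. We allow $r=0$. Cheong \cite{C} (see also \cite{CG}) computed quantum multiplication by divisors on $[\Sym^n(\Ar)]$. He matched these operators with those of the relative Gromov-Witten theory of $\Ar\times\bP^1$ \cite{M} and, after the substitution $q=-e^{iu}$, with those of $\Hilb^n(\Ar)$ \cite{MO}. In particular, the series in the genus parameter $u$ are rational functions of $e^{iu}$.

We solve a theory which has one more parameter and contains this one as a limit. Put
$$Y=\Ar\times\bC^2,$$
and let a three-dimensional torus $\bT$ act on $Y$, with weights $\e_3,\e_4$ on the second factor subject to
$$t_1+t_2+\e_3+\e_4=0 .$$
Let $\cF_n$ be the span of the partitions of $n$ weighted by $H^*_\bT(Y)$, and let $\cF=\bigoplus_n\cF_n$. Consider the invariants of $Y\times\bP^1$ relative to fibers over points of $\bP^1$. Domains may be disconnected, but each connected component must dominate $\bP^1$. As in \cite{C}, an invariant of genus $g$ and class $(\beta,n)$ with relative conditions $\mu_i$ is given the weight
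$$u^{2g-2+2n-\sum_i(n-\ell(\mu_i))}s^\beta .$$
By the degeneration formula \cite{Li}, the invariants with three relative fibers make $\cF_n$ a commutative unital algebra. We call it the \emph{refined quantum ring} and write $Q_n\subset\mathrm{End}(\cF_n)$ for its algebra of multiplication operators. For a divisor $\g$, the \emph{divisor operator} $\mathsf D_\g\in Q_n$ is given by the invariants with two relative fibers and one interior marking on $\g\times\mathrm{point}$.

The factor $\bC^2$ contributes the Hodge class $\Lambda(\e_3)\Lambda(\e_4)/\e_3\e_4$. Its leading term as $\e_3\to\infty$, with $t_1,t_2$ fixed, is $(\e_3\e_4)^{g-1}$. Take $u\sqrt{\e_3\e_4}$ as the genus parameter and rescale each part of a partition by $\sqrt{\e_3\e_4}$. Then the limit is the theory of $\Ar\times\bP^1$, and $\mathsf D_\g$ tends to the corresponding operator of $[\Sym^n(\Ar)]$.

To state the answer, put
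$$N=r+1,\qquad \hbar=t_1+t_2,\qquad L=Nt_1,\qquad R=Nt_2,\qquad s_k=a_{k+1}/a_k .$$
In Section \ref{s:vertex} we form explicit linear combinations $b_{k,m}$ ($1\le k\le N$, $m\neq0$) of the Heisenberg operators on $\cF$. With $[w]=2\sinh(muw/2)$, their nonzero commutators are
\begin{equation}\label{b}
[b_{k,m},b_{l,-m}]=\frac{[\e_3][\e_4]}{m}\left(\frac{[\hbar-L]}{[L]}+(1-\delta_{kl})\,e^{\mathrm{sgn}(l-k)\,mu\hbar/2}\right).
\end{equation}
Let $\oint$ denote the constant term in $e^{x}$, and define
$$\mathsf V=\sum_{k=1}^N a_k\oint\no{\exp\Big(\sum_{m\ne0}b_{k,m}e^{-mx}\Big)}.$$

\begin{theorem}\label{ring}
There is a graded automorphism $U$ of $\cF$ with the following property for every $n$. The operator $\mathsf V$ has simple spectrum on $\cF_n$, and $UQ_nU^{-1}$ is the algebra it generates. More precisely, $U$ conjugates the generating series $G_+$ of stationary invariants, defined in \eqref{Gpm}, into $c(L)\mathsf V$, where $c(L)$ is the scalar \eqref{c}.
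\end{theorem}

Extend the indices by $a_{k+N}=a_k$ and $b_{k+N,m}=e^{-muL}b_{k,m}$. Let $\mathsf C$ be the operator which fixes the vacuum and conjugates $b_{k,m}$ into $b_{k-1,m}$. Let $\mathsf R_j(a,a')$ be the reflection operator of the deformed Virasoro algebra built from $b_j-b_{j+1}$ (see Section \ref{s:refl}). The divisors $F_1,\dots,F_N$ of Section \ref{s:surface} form a basis of $H^*_\bT(Y)$.

\begin{theorem}\label{divisors}
For the same $U$ and each $k=1,\dots,N$,
$$U\exp(-u\mathsf D_{F_k})\,U^{-1}=\mathsf R_k(a_k,a_{k+1})\,\mathsf R_{k+1}(a_k,a_{k+2})\cdots\mathsf R_{k+N-2}(a_k,a_{k+N-1})\,\mathsf C .$$
In the basis of monomials in the $b_{j,m}$, the entries of this operator are rational functions of $e^{ut_1/2}$, $e^{ut_2/2}$, $e^{u\e_3/2}$ and $s_1,\dots,s_r$.
\end{theorem}

No mirror map occurs. The passage from $\e_3$ to $e^{u\e_3}$ is the refined form of the substitution $q=-e^{iu}$. Already the case $r=n=0$ of Theorem \ref{ring} is a nontrivial identity.

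\begin{cor}\label{hodge}
Suppose $\e_1+\e_2+\e_3+\e_4=0$, and define $c_k$ by
$$\sum_{k\ge1}c_kp^{2k}=\frac{4\sinh(p\e_2/2)\sinh(p\e_3/2)\sinh(p\e_4/2)}{\sinh(p\e_1/2)} .$$
Then
$$1+\sum_{g\ge1}(-u^2)^g\int_{\M_{g,1}}\frac{\la_g\,\Lambda(\e_1)\Lambda(\e_2)\Lambda(\e_3)\Lambda(\e_4)}{\e_1(\e_1-\psi)}=\exp\Big(\frac12\sum_{k\ge1}c_k\,\zeta(1-2k)\,u^{2k}\Big).$$
\end{cor}

\subsection{Relation to other theories}
The comparison of symmetric products with Hilbert schemes has been extended to higher genus and to other surfaces, notably by Pandharipande and Tseng \cite{PT} and by Nesterov \cite{N1,N2}. Those comparisons belong to the unrefined theory. For a target such as the fourfold $Y$, the relative theory of $Y\times\bP^1$ is related to the orbifold theory of $[\Sym^n(Y)]$ by the wall-crossing formula of \cite{N1}.

Nekrasov and Okounkov \cite{NO} proposed that curve counts on a Calabi-Yau fivefold are governed by the $K$-theoretic Donaldson-Thomas theories of its threefold fixed loci. Versions of this proposal for Gromov-Witten invariants are due to Brini and Schuler \cite{BS} and to Giacchetto, Pandharipande and Schuler \cite{GPS}, who treat local curves in degree one. Our theorems confirm, in every degree over $\bP^1$, the resulting prediction for the multiplication operators of $Y\times\bP^1$. Indeed, $\mathsf V$ is the first integral of motion of Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW}. Its spectrum is described by the Bethe equations for the quantum $K$-theory of instanton moduli spaces \cite{FJM,AO}. We do not prove the conjectures of \cite{GPS} in full; see Section \ref{s:closing}.

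Our main tool is the quantum double ramification hierarchy of Buryak and Rossi \cite{BR}. Two further ideas come from elsewhere. Integrable deformations of free fermions are expected in physics to be given by two-body phase shifts (compare \cite{SZ}), and Lemma \ref{rigid} is an algebraic statement of this kind. Normal forms were used to compare Hodge integrals with integrable systems by Dubrovin, Liu, Yang and Zhang \cite{DLYZ}. The correspondence between triple Hodge integrals and the fractional Volterra hierarchy \cite{LYZZ} is a classical counterpart of our case $r=0$.

\subsection{Outline of the paper}
Section \ref{s:surface} collects the genus zero theory of $\Ar$. Section \ref{s:local} introduces local operators on $\cF$ and a commuting pair $V_\pm$ of vertex operators. In Section \ref{s:gw} we extract a commuting pair $G_\pm$ from Gromov-Witten theory and prove that it is local. The two pairs coincide when $\hbar=0$. In Section \ref{s:rigid} we show that they remain conjugate to all orders in $\hbar$, which gives Theorem \ref{ring}. Theorem \ref{divisors} is proved in Section \ref{s:div}, and Section \ref{s:last} contains an example and some remarks.

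\subsection{Notation and convention}
\begin{enumerate}
\item We write $\e_3=\e-\hbar/2$ and $\e_4=-\e-\hbar/2$.
\item $K_0$ is the fraction field of $\bQ(t_1,\e,a_1)[[s_1,\dots,s_r]]$, and $\kk=K_0[[\hbar]]$. The invariants of $Y$ have poles only along $t_1t_2\e_3\e_4=0$, so nothing is lost by expanding them in $\hbar$. The spaces $\cF_n$ and $Q_n$ are taken over the fraction field $\bK$ of $\kk[[u]]$.
\item $\Lambda(w)=w^g-\la_1w^{g-1}+\dots+(-1)^g\la_g$, and $\ch_k$ is the Chern character of the Hodge bundle. Recall from \cite{FP1} that $\ch_{2g-1}$ vanishes in genus less than $g$ and is a nonzero multiple of $\la_g\la_{g-1}$ in genus $g$.
\item $S(p)=\sinh(p/2)/(p/2)$ and $[w]=2\sinh(pw/2)$. In a formula about $m$-th modes, $p=mu$.
\item $z_+=L$ and $z_-=R$.
\end{enumerate}

\section{The surface $\Ar$}\label{s:surface}
Let $E_0,\dots,E_{N}$ be the chain of invariant curves in $\Ar$, of which $E_1,\dots,E_r$ are compact. At the fixed point $x_k=E_{k-1}\cap E_k$, the tangent weight along $E_{k-1}$ is $L_k=L-(k-1)\hbar$, and the weight along $E_k$ is $\hbar-L_k$. Put
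$$F_k=E_k+E_{k+1}+\dots+E_N,\qquad k=1,\dots,N .$$
The restriction of $F_k$ to $x_j$ is $0$, $L_k$ or $\hbar$ according as $j<k$, $j=k$ or $j>k$. Hence $\sum_kF_k=L\cdot1$, and $F_k\cup F_l=\hbar F_l$ for $k<l$. The pairing on $Y$ and its inverse are
\begin{equation}\label{pairing}
(F_k,F_l)=\frac{\hbar/R-\delta_{kl}}{\e_3\e_4},\qquad \eta^{kl}=\e_3\e_4\,(\hbar/L-\delta_{kl}).
\end{equation}

Write a general class as $\phi=\sum y_kF_k$, and put $\kappa_k=a_ke^{y_k}$. Differentiation along the unit is
$$T=\frac1L\sum_k\frac{\pa}{\pa y_k}.$$
Since $\phi\cdot E_j=y_{j+1}-y_j$, the divisor equation shows that translation by $\phi$ replaces $a_k$ by $\kappa_k$. In genus zero the only nonzero degrees which contribute are $d(F_k-F_l)$ with $k<l$, and the invariant in such a degree is $\hbar/d^3$ \cite{BG,M}. So the quantum product at $\phi$ is
\begin{equation}\label{product}
F_k*F_l=\hbar\,\frac{\kappa_kF_l-\kappa_lF_k}{\kappa_k-\kappa_l}\qquad(k\neq l).
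\end{equation}

\begin{lemma}\label{theta}
The functions
$$\theta_+=\sum_k\kappa_k,\qquad\theta_-=e^{(\hbar/R)(y_1+\dots+y_N)}\sum_k\kappa_k^{-1}$$
satisfy $z_\pm T\theta_\pm=\theta_\pm$ and $z_\pm\pa_{F_k}\pa_{F_l}\theta_\pm=\pa_{F_k*F_l}\theta_\pm$.
\end{lemma}
\bpf
The first equation follows from $L+R=N\hbar$. Let $k\ne l$. For $\theta_+$, both sides of the second equation vanish. For $\theta_-$, both sides equal
$$\hbar\Big(\frac\hbar R\,\theta_--e^{(\hbar/R)\sum y_j}(\kappa_k^{-1}+\kappa_l^{-1})\Big).$$
The sum of the second equation over $l$ is a derivative of the first, which gives the case $k=l$.
\epf

Define classes $\g_\pm$ by $(\g_\pm,\cdot)=z_\pm\,d\theta_\pm|_{y=0}$.

\section{Local operators}\label{s:local}
\subsection{Fields and functionals}
We identify $\cF$ with the Fock space of operators $\phi_m=\sum_ky_{k,m}F_k$ satisfying
$$[y_{k,m},y_{l,m'}]=m\,\eta^{kl}\delta_{m+m',0}.$$
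The modes with $m>0$ kill the vacuum. A partition $\mu$ with weights $\g_i$ corresponds to $|\mathrm{Aut}|^{-1}\prod_i\mu_i^{-1}(\g_i,\phi_{-\mu_i})|0\rangle$. The zero modes are central. We keep $\bar y_k=uy_{k,0}$ as formal parameters, and set them to zero to obtain the operators of the Overview.

Let $\cH$ be the ring of formal series over $\kk$ in the variables $\pa^jy_k$, $j\geq0$. The variable $\pa^jy_k$ has \emph{degree} $j$ and \emph{weight} $j+1$. Put $\fg=\cH/\pa\cH$, and write $\int f$ for the class of $f$. The part of degree zero of an element of $\fg$ lies in $\kk[[y]]$ and is called its \emph{symbol}. The derivation $T$ acts on $\cH$ and on $\fg$.

To $f\in\cH$ we attach a field $f(x)$. First sum over all ways of replacing some disjoint pairs of factors $\pa^iy_k,\pa^jy_l$ by
\begin{equation}\label{zeta}
(-1)^i\zeta(-1-i-j)\,u^{i+j+2}\,\eta^{kl}.
\end{equation}
Then substitute $u^{j+1}\pa_x^j\sum_my_{k,m}e^{-mx}$ for $\pa^jy_k$, and take the normally ordered product. Thus the power of $u$ records the weight. Since
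$$\sum_{m>0}me^{-mx}=\frac1{x^2}+\sum_{i\ge0}\zeta(-1-i)\frac{(-x)^i}{i!},$$
Wick's theorem shows that the operator products of these fields are computed with the propagator $\eta^{kl}/(x-x')^2$. In other words, they are the products of the Heisenberg vertex algebra $\cH$ \cite{Kac}. In particular, $\fg$ is a Lie algebra acting on $\cH$, with
\begin{equation}\label{comm}
\Big[\oint f(x),\,g(x')\Big]=u\cdot\big[\textstyle\int f,g\big](x') .
\end{equation}
The bracket lowers weight by one, and $T$ is a derivation of it. The terms with $j$ contractions raise degree by $2j-1$. Those with one contraction give the Poisson bracket, determined by
$$\{K,y_k\}=\sum_l\eta^{kl}\,\pa\,\frac{\delta K}{\delta y_l}.$$
So commutators have zero symbol. Constants and linear functionals are central, and we call them \emph{Casimirs}.

The maps $f\mapsto f(x)$ and $\int f\mapsto\oint f(x)$ are injective, as one sees from the terms of highest weight in the normally ordered expression. We write $\langle\int f\rangle\in\kk[[\bar y,u]]$ for the eigenvalue of $\oint f(x)$ on the vacuum. It vanishes on commutators.

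\subsection{A positivity lemma}
Let $H_0=\frac16\int(\phi,\phi*\phi)$, with the product taken at the origin. Let $\fh$ be the space of $K\in\fg$ for which $TK$ is constant, modulo Casimirs. Its weights are at least $2$. Let $\delta_1$ be the variational derivative along the unit, and define
$$PK=\{H_0,K\},\qquad BK=\int x\,\delta_1K .$$
For $K\in\fh$ the density $\delta_1K$ is a total derivative up to a constant, so integration by parts removes $x$ from $BK$. Both operators preserve $\fh$. The first raises weight by one and the second lowers it by one.

The operator $B$ is the variation under $\phi\mapsto\phi+cx\cdot1$, so it is a derivation of the Poisson bracket. Moreover, $BH_0=\frac12\int x(\phi,\phi)$ generates the dilation $\delta\phi=\pa(x\phi)$. For $K$ of weight $w$ we therefore have
\begin{equation}\label{sl2}
\Big\{\tfrac12\textstyle\int x(\phi,\phi),K\Big\}=(w-1)K,\qquad (BP-PB)K=(w-1)K .
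\end{equation}

\begin{lemma}\label{positive}
For every rational $c>0$, the operator $PB+c$ is injective on $\fh$. Consequently $P$ is injective, and its image meets the kernel of $B$ trivially.
\end{lemma}
\bpf
Let $K$ have weight $w$, and suppose $(PB+c)K=0$. Applying $B$ gives $(PB+w-2+c)BK=0$. By induction on the weight, $BK=0$, and then $K=0$. By \eqref{sl2} it follows that $BP$ is injective.
\epf

\subsection{Vertex operators}\label{s:vertex}
Let $\sigma$ be the cyclic $N\times N$ matrix with $(\sigma v)_k=v_{k-1}$, and put
$$M(p)=\big(e^{pt_1/2}\sigma-e^{-pt_1/2}\big)\big(e^{pt_2/2}-e^{-pt_2/2}\sigma\big)^{-1}.$$
Diagonalizing $\sigma$, we see that $M$ is an invertible power series in $p$ with $M(0)_{kl}=\hbar/R-\delta_{kl}$. Also $M(-p)^t=M(p)$, and $M=-1$ when $\hbar=0$. Let
$$\Gamma(p)=\big(S(\e_3p)S(\e_4p)\,M(0)M(p)^{-1}\big)^{1/2},\qquad\Gamma(0)=1 .$$
We define vectors $A^\pm\in\cH^N$ and functionals $V_\pm\in\fg$ by
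$$A^+=\Gamma(-\pa)\,y,\qquad A^-=M(-\pa)A^+,\qquad V_\pm=\sum_ka_k^{\pm1}\int\exp(A_k^\pm).$$
The symbol of $V_\pm$ is $\theta_\pm$, and $z_\pm TV_\pm=V_\pm$. By \eqref{pairing}, the modes of the fields $A^\pm_k(x)$ satisfy
\begin{equation}\label{AA}
[A^\pm_{k,m},A^\pm_{l,-m}]=\frac{[\e_3][\e_4]}m\,(M^{\mp1})_{kl},\qquad[A^\pm_{k,m},A^\mp_{l,-m}]=\frac{[\e_3][\e_4]}m\,\delta_{kl}.
\end{equation}
Summing a geometric series gives
$$(M^{\mp1})_{kk}=\frac{[\hbar-z_\pm]}{[z_\pm]},\qquad(M^{-1})_{k,k-j}=e^{p(j-N/2)t_1}\frac{[\hbar]}{[L]}\quad(0<j<N).$$
Hence the modes of $b_k=e^{kt_1\pa}A^+_k$ satisfy \eqref{b}. By \eqref{zeta},
\begin{equation}\label{c}
\langle V_\pm\rangle=c(z_\pm)\,\theta_\pm(\bar y),\qquad c(z)=\exp\Big(\frac12\sum_{k\ge1}c_k(z)\zeta(1-2k)u^{2k}\Big),
\end{equation}
where $\sum_kc_k(z)p^{2k}=[\e_3][\e_4][\hbar-z]/[z]$. At $\bar y=0$, the operator attached to $V_+$ is $c(L)\mathsf V$.

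\begin{lemma}\label{Vcommute}
$[V_+,V_-]=0$.
\end{lemma}
\bpf
It suffices to check this on $\cF$. By \eqref{AA}, the fields $\no{e^{A_k^+(x)}}$ and $\no{e^{A_l^-(x')}}$ commute for $k\ne l$. For $k=l$, their two products are the normally ordered product multiplied by $f(e^{x'-x})$ and by $f(e^{x-x'})$, where
$$f(w)=\frac{(1-e^{u\e}w)(1-e^{-u\e}w)}{(1-e^{u\hbar/2}w)(1-e^{-u\hbar/2}w)} .$$
As rational functions, $f(w)=f(1/w)$. So the difference of the two expansions is a multiple of the difference of the delta functions at $x-x'=\pm u\hbar/2$.

Put $C=[\hbar](e^{pt_2/2}-e^{-pt_2/2}\sigma)^{-1}A^+$, where $p=-\pa$. This expression is regular at $p=0$, and
$$e^{p\hbar/2}A^++A^-=e^{pt_2/2}C,\qquad e^{-p\hbar/2}A^++A^-=e^{-pt_2/2}\sigma C .$$
Translation does not change a constant term. The commutator is therefore a multiple of $\sum_k\oint(\no{e^{C_k(x)}}-\no{e^{C_{k-1}(x)}})$, which is zero.
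\epf

\section{Refined Gromov-Witten theory}\label{s:gw}
\subsection{Double ramification integrals}
Let $\Omega_{g,k}$ be the equivariant Gromov-Witten classes of $Y$ on $\M_{g,k}$, summed over degrees with weight $s^\beta$. They form a cohomological field theory with unit. Let $\DR_g$ be the double ramification cycle. For $d\ge0$, define
$$G_{\g,d}(x)=\sum_{2g+k>1}\frac{u^{2g+k}}{k!}\sum_{m\in\bZ^k}e^{-x\sum m_i}\int_{\DR_g(-\sum m_i,m_1,\dots,m_k)}\psi_0^d\;\no{\Omega_{g,k+1}(\g,\phi_{m_1},\dots,\phi_{m_k})}.$$
Put $G_{\g,-1}=(\g,\phi)$ and $G_{\g,-2}=(\g,1)$, and let $\bar G_{\g,d}=\oint G_{\g,d}(x)$. For any cohomological field theory with unit, Buryak and Rossi \cite{BR} proved that the operators $\bar G_{\g,d}$ commute and that, for $d\ge-1$,
\begin{equation}\label{BR}
TG_{\g,d}=G_{\g,d-1},\qquad u^2\pa_x(u\pa_u-1)G_{\g,d+1}(x)=[\bar G_{1,1},G_{\g,d}(x)] .
\end{equation}
Here we have set their dispersion parameter to zero and their quantization parameter to $-iu^2$.

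\begin{lemma}\label{geometric}
At $\bar y=0$, every $\bar G_{\g,d}$ belongs to $Q_n$. If $\g$ is a divisor, then $\bar G_{\g,0}-\langle\bar G_{\g,0}\rangle=u^2\mathsf D_\g$.
\end{lemma}
\bpf
Consider the invariants with two relative fibers and one insertion $\tau_d(\g\times\mathrm{point})$. Degenerate $\bP^1$ so that the point lies on a new component. The degeneration formula then shows that these invariants define an element of $Q_n$.

Without an insertion, the invariants with two relative fibers give the identity operator. So only the connected component carrying the marking matters. The relative stable maps to $\bP^1$ which send the marking to a given point push forward to a cycle $\DR_g(0,m_1,\dots,m_k)$. By the product formula \cite{LQ}, our operator is given, up to an additive scalar, by the formula for $u^{-2}\bar G_{\g,d}$ with $\psi_0$ replaced by the cotangent class on $\M_{g,k+1}(Y,\beta)$. Here we use that forgetting the map to $\bP^1$ never contracts the component through the marking. This proves the second claim. The two kinds of cotangent class are related by a transformation which is unitriangular in $d$ \cite{KM}, and the first claim follows.
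\epf

\subsection{Locality}
The class $\DR_g$ is an even polynomial of degree at most $2g$ in the $m_i$ \cite{JPPZ,Sp}. Hence there is a unique expansion
$$G_{\g,d}(x)=\sum_{j\ge0}u^{2j}\,G^{(j)}_{\g,d}(x),\qquad G^{(j)}_{\g,d}\in\cH .$$
The part of degree $2g$ of $G^{(0)}_{\g,d}$ is given by the terms of degree exactly $2g$ in the genus $g$ integrals. The next result says that the regularization \eqref{zeta} accounts for all the other terms. A related homogeneity for the quantum KdV hierarchy appears in \cite{IR}, and Pixton has found a related formula at the level of cycles.

\begin{prop}\label{local}
For any cohomological field theory with unit, $G^{(j)}_{\g,d}=0$ whenever $j>0$.
\end{prop}
\bpf
Let $H^{(j)}=\int G_{1,1}^{(j)}$, and let $\mathrm{wt}$ be the weight operator. By \eqref{comm}, the recursion \eqref{BR} reads
\begin{equation}\label{rec}
\pa(\mathrm{wt}+2j-1)G^{(j)}_{\g,d+1}=\sum_{i+i'=j}[H^{(i)},G^{(i')}_{\g,d}] .
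\end{equation}
Suppose that $H^{(1)},\dots,H^{(j)}$ are Casimirs. Induction on $d$ shows that $G^{(i)}_{\g,d}$ is constant for $1\le i\le j$, and then $G^{(i)}_{\g,d}=TG^{(i)}_{\g,d+1}=0$. So it is enough to prove that every $H^{(j)}$ with $j>0$ is a Casimir.

If not, take the least $j>0$ for which this fails. Modulo Casimirs, take the part of $H^{(j)}$ of least weight $w\ge2$, and let $K$ be its part of least degree. By the unit axiom, $\bar G_{1,0}$ is the operator of $\frac12\int(\phi,\phi)$ plus a constant. Thus $K\in\fh$.

Apply \eqref{rec} with $\g=1$. For $d=-1$, it shows that $G^{(j)}_{1,0}$ is a constant, plus $\delta_1K/(w+2j-2)$, plus terms of higher weight or degree. For $d=0$, it then gives
$$(w+2j-1)\,\pa f=\{K,\tfrac12(\phi,\phi)\}+\frac{\{H_0,\delta_1K\}}{w+2j-2},\qquad\text{where }\textstyle\int f=K .$$
Multiply by $x$ and integrate. By \eqref{sl2},
$$-(w+2j-1)K=-(w-1)K+\frac{PBK}{w+2j-2}.$$
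Hence $PBK=-2j(w+2j-2)K$, which contradicts Lemma \ref{positive}.
\epf

From now on we regard $G_{\g,d}$ as an element of $\cH$. Its part of degree $2g$ comes from genus $g$. Define
\begin{equation}\label{Gpm}
G_\pm=\sum_{d\ge-2}z_\pm^{-d-2}\int G_{\g_\pm,d}\ \in\ \fg .
\end{equation}

\begin{lemma}\label{initial}
We have $[G_+,G_-]=0$ and $z_\pm TG_\pm=G_\pm$. The symbol of $G_\pm$ is $\theta_\pm$, and $G_\pm\equiv V_\pm$ modulo $\hbar$.
\end{lemma}
\bpf
The first two assertions are those of Buryak and Rossi. By the genus zero topological recursion relation, the symbol of $G_\pm$ solves the equations of Lemma \ref{theta}. It has the same value and differential at the origin as $\theta_\pm$, so the two are equal.

Now let $\hbar=0$. The virtual classes in nonzero degrees vanish \cite{M}. By Mumford's relation, $\Omega$ is a sum of $N$ topological theories of rank one, with value $(L\e)^{2g-2}$ in genus $g$. By \cite[Theorem 1]{BSSZ}, the integral of $\psi_0^{2g-2+k}$ over $\DR_g(0,m_1,\dots,m_k)$ is the coefficient of $p^{2g}$ in $S(p)^{-1}\prod_iS(m_ip)$. Therefore
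\begin{equation}\label{free}
G_\pm=\sum_ka_k^{\pm1}\int\exp\big(\pm S(\e\pa)y_k\big),
\end{equation}
which is $V_\pm$ at $\hbar=0$.
\epf

\section{Rigidity}\label{s:rigid}
\subsection{First order deformations}
In this subsection $\hbar=0$, and the ground field is $K_0$. A \emph{deformation} is a pair $\delta=(\delta_+,\delta_-)$ of elements of $\fg$, both with zero symbol, such that
$$[\delta_+,V_-]+[V_+,\delta_-]=0,\qquad z_\pm T\delta_\pm=\delta_\pm .$$
It is \emph{trivial} if $\delta_\pm=[X,V_\pm]$ for some $X\in\fg$ with $TX=0$.

Multiply the $k$-th summand of $\Omega$ by $\exp(\tau\,\ch_{2g-1})$, and differentiate $G_\pm$ at $\tau=0$. This gives a deformation $\delta^{k,g}$ which involves only $y_k$. The integral of $\la_g\la_{g-1}$ over $\DR_g(m,-m)$ is a nonzero multiple of $m^{2g}$ \cite{CMW}. Hence the term of least weight in $\delta^{k,g}_\pm$ is a nonzero multiple of $\int y_k\pa^{2g}y_k$. Since $\zeta(-1-2g)\ne0$, we obtain
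\begin{equation}\label{vac}
\langle\delta_\pm^{k,g}\rangle=(a_ke^{\bar y_k})^{\pm1}\,v_g^\pm(u),\qquad v_g^\pm\text{ of order exactly }2g+2\text{ in }u .
\end{equation}

\begin{lemma}\label{rigid}
Every deformation is the sum of a trivial deformation and a series $\sum_{k,g}c_{k,g}\delta^{k,g}$ with $c_{k,g}\in K_0$. Moreover, an element of $\fg$ which has zero symbol and commutes with $V_+$ is zero.
\end{lemma}
\bpf
We have $\eta^{kl}=\e^2\delta_{kl}$. By the boson-fermion correspondence \cite{Kac}, $\cH$ is spanned by the normally ordered monomials in free fermions $\psi_k,\psi_k^*$ and their derivatives which contain $\psi_k$ and $\psi_k^*$ equally often for each $k$. Here $y_k=\e\,\no{\psi_k\psi_k^*}$.

Consider the sector spanned by monomials with $b$ pairs, of species $k_1,\dots,k_b$. Write $p_i$ for $\pa$ acting on the $i$-th factor $\psi$, and $-p_i'$ for $\pa$ acting on the $i$-th factor $\psi^*$. The corresponding sector of $\fg$ consists of the power series on the hyperplane $\sum p_i=\sum p_i'$ which are skew in the $p$'s, and in the $p'$'s, of each species.

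By \eqref{free}, $V_\pm$ is a constant plus $\pm\e\sum_ka_k^{\pm1}\int\no{(e^{\pm\e\pa}\psi_k)\psi_k^*}$. Put $\xi_i=a_{k_i}e^{\e p_i}$ and $\xi_i'=a_{k_i}e^{\e p_i'}$, so that the hyperplane is $\prod\xi_i=\prod\xi_i'$. Up to a nonzero constant, $\ad V_\pm$ acts on the sector as multiplication by
$$\Delta_\pm=\sum_i\xi_i^{\pm1}-\sum_i(\xi_i')^{\pm1}.$$
We go through the values of $b$.

\begin{enumerate}
\item[(1)] $b\le1$. Here $\Delta_\pm=0$, while $\Delta_+\neq0$ for $b\ge2$. So these sectors form the centralizer of $V_+$. The element $p^i$ of species $k$ has for its symbol a nonzero multiple of $y_k^{i+1}$. This proves the last assertion. It also shows that $T$ maps the centralizer onto itself.

\item[(2)] $b\ge3$. Let $e_i$ be the elementary symmetric functions. The differences $e_i(\xi)-e_i(\xi')$ for $i=b,1,b-1$ form a regular sequence, because the map $\xi\mapsto(e_i(\xi))_i$ is finite and flat. Thus $\Delta_+$ and $\Delta_-$ are coprime on the hyperplane. The equation for $\delta$ forces its component in this sector to have the form $[X,V_\pm]$.

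\item[(3)] $b=2$. Now
$$\Delta_-=\Delta_+/\xi_1\xi_2,\qquad \xi_1\Delta_+=(\xi_1-\xi_1')(\xi_1-\xi_2').$$
So the component of $\delta_+$ determines that of $\delta_-$. The pair has the form $[X,V_\pm]$ exactly when the restriction $\omega(p_1,p_2)$ of $\delta_+$ to $p'=p$ vanishes. For distinct species this holds because $\xi_1-\xi_2'$ is a unit, and for equal species it follows from skew symmetry.
\end{enumerate}

After subtracting a pair $[X,V_\pm]$, we may assume that $\delta$ has no components with $b\ge3$. Its symbols still vanish, and $(T-1/L)\delta_+$ lies in the image of $\ad V_+$.

Consider the sector with two distinct species $k,l$. The monomial $p_1^ip_2^j$ in $\omega$ contributes a nonzero multiple of $y_k^{i+1}y_l^{j+1}$ to the symbol. No other remaining sector contributes such terms, so $\omega=0$.

Consider the sector with two pairs of species $k$. Then $\omega$ is symmetric and vanishes on the diagonal. Modulo terms with fewer pairs, $T$ acts as a nonzero multiple of $\sum_i(\pa/\pa p_i+\pa/\pa p_i')$. Hence $\omega$ is a fixed exponential in $p_1+p_2$ times a series in $(p_1-p_2)^2$ without constant term. For $\int y_k\pa^{2g}y_k$, the component in this sector is the skew symmetrization of $(p_1-p_1')^{2g}$. It restricts to a nonzero multiple of $(p_1-p_2)^{2g}$. So a suitable series $\sum_gc_{k,g}\delta^{k,g}$ has the same $\omega$ as $\delta$.

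What is left has $b\le1$ and zero symbol, and so it vanishes. Thus the original deformation satisfies $\delta_\pm-\sum c_{k,g}\delta_\pm^{k,g}=[X,V_\pm]$ for some $X$. Applying $T$ shows that $TX$ commutes with $V_+$. By (1), we may change $X$ by an element of the centralizer so that $TX=0$.
\epf

\subsection{The case $r=0$}
We return to the ground ring $\kk$.

\begin{prop}\label{plane}
For $r=0$ there is $X\in\hbar\fg$ with $TX=0$ and $e^{\ad X}G_\pm=V_\pm$.
\end{prop}
\bpf
Write $\e_1=t_1$ and $\e_2=t_2$, and let $e_2,e_3,e_4$ be the elementary symmetric functions of $\e_1,\dots,\e_4$. We may take $a_1=1$. Then $\phi=\e_1y$, $\Omega=e_4^{-1}\prod_i\Lambda(\e_i)$ and $\g_\pm=e_4$, while
$$V_+=\int\exp\left(\sqrt{\frac{S(\e_2\pa)S(\e_3\pa)S(\e_4\pa)}{S(\e_1\pa)}}\;\frac{\phi}{\e_1}\right).$$
Both $G_+$ and $V_+$ are symmetric in $\e_2,\e_3,\e_4$. Exchanging $\e_1$ and $\e_2$ turns them into $G_-$ and $V_-$.

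\medskip\noindent\emph{Step 1: conjugacy up to a Hodge twist.}
For $\tau_1,\tau_2,\ldots\in\hbar\kk$, let $G^\tau_\pm$ be the pair attached to the theory $\Omega\exp(\sum_g\tau_g\ch_{2g-1})$. The conclusions of Lemma \ref{initial} hold for it. Suppose that $e^{\ad X}G_\pm^\tau\equiv V_\pm$ modulo $\hbar^m$, where $m\ge1$ and $TX=0$. By Lemma \ref{Vcommute}, the coefficient of $\hbar^m$ in the difference is a deformation. By Lemma \ref{rigid}, it can be removed by changing $X$ and the $\tau_g$ by multiples of $\hbar^m$. In the limit,
$$e^{\ad X}G^\tau_\pm=V_\pm .$$
We must prove that $\tau=0$. Suppose not, and let $g$ be least with $\tau_g\ne0$.

\medskip\noindent\emph{Step 2: normal forms.}
Divide the bracket by $\eta^{11}=e_4/\e_1^2$. The new bracket is defined over $\kk_0=\bQ[\e_1^{\pm1},\e_2,\e_3]$, and its Poisson part is defined over $\bQ$. The functionals $G_+$ and $V_+$ are also defined over $\kk_0$.

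The map $X\mapsto\{X,\int e^y\}$ is injective on $T$-invariant functionals of positive degree. Indeed, for $X$ in its kernel, the part with the fewest factors commutes with $\int y^3$, and Lemma \ref{positive} applies. The image lies in the space of functionals $\int e^yf(\pa y,\pa^2y,\dots)$ of positive degree, which is finite dimensional in each degree. Choose a graded complement $\fn$ to the image over $\bQ$, and let $\pi$ be the projection onto it.

Consider a functional with symbol $e^y$ on which $T$ acts as $1/\e_1$. By induction on the degree, it is conjugate under $T$-invariant functionals to a unique element of $\int e^y+\fn$. We call this its normal form. It is defined over $\kk_0$ if the functional is.

Now $G^\tau_+-G_+$ starts in degree $2g$ with a term $\tau_g\dot G$, where the dot denotes the genus $g$ integrals with $\ch_{2g-1}$ inserted. Also, $G^\tau_+$ and $V_+$ have the same normal form. Hence $\tau_g\,\pi(\dot G)$ is the part of degree $2g$ of the difference between the normal forms of $V_+$ and $G_+$. It is therefore defined over $\kk_0$, homogeneous, and symmetric in $\e_2,\e_3,\e_4$.

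\medskip\noindent\emph{Step 3: the poles of $\tau_g$.}
Let $H=\e_1^{-3}\int G_{\g_+,1}=\int y^3/6+\cdots$. From $[H,G_+]=0$ we get
$$\{\dot H,\textstyle\int e^y\}+\{\int y^3/6,\dot G\}=0,\qquad T\dot H=0 .$$
Consider any solution $(\dot H,\dot G)$ of these equations in degree $2g$ with $\pi(\dot G)=0$. Then $\dot G=\{X,\int e^y\}$ for some $T$-invariant $X$, and the injectivity in Step 2 gives $\dot H=\{X,\int y^3/6\}$. So every $\bQ$-linear function of $\dot H$ which vanishes on the image of $P$ is a $\bQ$-linear function of $\pi(\dot G)$.

The image of $P$ is graded by the number of factors. By Lemma \ref{positive} it contains neither $\int y\pa^{2g}y$ nor, when $g\ge2$, $\int(\pa^2y)^g$, since $B$ kills both. Up to nonzero rational numbers and powers of $\e_1$, the parts of $\dot H$ with two factors and with $g\ge2$ factors are
$$e_4^g\int y\pa^{2g}y\qquad\text{and}\qquad J_g\int(\pa^2y)^g,\quad\text{where } J_g=\int_{\M_g}\la_g\la_{g-1}\prod_{i=1}^4\Lambda(\e_i).$$
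For the second we use the dilaton equation and the fact that $\DR_g(m_1,\dots,m_g)$ pushes forward to $g!\prod m_i^2\,[\M_g]$ \cite{BSSZ}. We conclude that $\tau_ge_4^g$ lies in $\kk_0$, and so does $\tau_gJ_g$ if $g\ge2$.

In particular, $\tau_g$ is a rational function with poles only along $e_4=0$. It is homogeneous of degree $1-2g$ and symmetric in $\e_2,\e_3,\e_4$. The same argument applied to $G_-$ and $V_-$ shows that it is symmetric in $\e_1,\e_3,\e_4$, hence in all four variables.

Since $\la_g^2=\la_g\la_{g-1}^2=0$, we have
$$J_g=\pm\,\e_3^2\,(\e_1\e_2\e_4)^g\int_{\M_g}\la_g\la_{g-1}\la_{g-2}+O(\e_3^3),$$
and the last integral is nonzero \cite{FP1}. Thus $e_4^2\tau_g$ is a symmetric polynomial of degree $9-2g$ when $g\geq2$, and $e_4\tau_1$ is one of degree $3$ when $g=1$. The symmetric polynomials on $\sum\e_i=0$ form the ring $\bQ[e_2,e_3,e_4]$. So $g\le3$, and $\tau_g$ is a rational multiple of
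\begin{equation}\label{three}
e_3/e_4\quad(g=1),\qquad e_2e_3/e_4^2\quad(g=2),\qquad e_3/e_4^2\quad(g=3).
\end{equation}

\medskip\noindent\emph{Step 4: three Hodge integrals.}
Set $\bar y=0$ and $t=t_1$. We have $\langle V_+\rangle=\langle G_+^\tau\rangle$. As in \eqref{vac}, the coefficient of $u^{2g+2}$ in $\langle V_+\rangle-\langle G_+\rangle$ is a nonzero rational multiple of $\tau_ge_4^{g+1}/t^3$. To leading order in $\hbar$,
$$e_2=-(t^2+\e^2),\qquad e_3=\hbar(t^2-\e^2),\qquad e_4=t^2\e^2 .$$
So in the three cases \eqref{three}, the difference $\langle V_+\rangle-\langle G_+\rangle$ contains, respectively, the monomial
\begin{equation}\label{monomials}
u^4\hbar\, t\e^2,\qquad u^6\hbar\, t^3\e^2,\qquad u^8\hbar\, t\e^6 .
\end{equation}

We compute both sides. With $B_{2j}$ the Bernoulli numbers, \eqref{c} gives
$$\langle V_+\rangle=\frac1{S(u\e)}\Big(1-\frac\hbar t\sum_{j\ge0,\,k\ge1}\frac{B_{2j}(ut)^{2j}(u\e)^{2k}}{(2j)!\,(2k)!}\,\zeta(1-2j-2k)\Big)+O(\hbar^2).$$
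The coefficients of the monomials \eqref{monomials} are
\begin{equation}\label{numbers}
-\frac1{2880},\qquad-\frac1{362880},\qquad-\frac{103}{69672960}.
\end{equation}

Since $\DR_h(0)=(-1)^h\la_h$, the series $\langle G_+\rangle$ is the left side of Corollary \ref{hodge}. In genus $h$,
$$\prod_i\Lambda(\e_i)=e_4^h\Big(1-\hbar\sum_{j\ge1}(2j-1)!\,(\e^{-2j}-t^{-2j})\,\ch_{2j-1}\Big)+O(\hbar^2).$$
For $j\ge1$, the coefficient of $u^{2h}\hbar\,t^{2j-1}\e^{2h-2j}$ in $\langle G_+\rangle$ is therefore
$$(-1)^{h+1}(2j-1)!\int_{\M_{h,1}}\la_h\,\ch_{2j-1}\,\psi^{2h-2j-1}.$$
For $j=h-1$ this equals $-(2h-2)\int_{\M_h}\la_h\la_{h-1}\la_{h-2}$. The last integral is $1/5760$ for $h=2$ and $1/1451520$ for $h=3$ \cite{FP1}. This gives the first two numbers in \eqref{numbers}.

For the third, write $\beta_h=\int_{\M_{h,1}}\la_h\psi^{2h-2}$, so that $\beta_1=\frac1{24}$, $\beta_3=\frac{31}{967680}$ and $\beta_4=\frac{127}{154828800}$. Mumford's formula for $\la_1$ and the $\la_g$ theorem \cite{FP2} give
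$$\int_{\M_{4,1}}\la_4\la_1\psi^5=\frac1{12}\left(\binom72\beta_4-\beta_4+\beta_3\beta_1\right)=\frac{103}{69672960}.$$
So none of the monomials \eqref{monomials} occurs in $\langle V_+\rangle-\langle G_+\rangle$. This contradiction proves that $\tau=0$.
\epf

Corollary \ref{hodge} is the resulting equality $\langle G_+\rangle=\langle V_+\rangle$.

\subsection{The general case}
\begin{theorem}\label{conjugate}
For every $r\ge0$ there is $X\in\hbar\fg$ with $TX=0$ and $e^{\ad X}G_\pm=V_\pm$. For all $\g$ and $d$, the element $e^{\ad X}\int G_{\g,d}$ is the unique element of $\fg$ which commutes with $V_+$ and has the same symbol as $\int G_{\g,d}$.
\end{theorem}
\bpf
We use induction on $r$, starting from Proposition \ref{plane}. Let $r\ge1$, and let $Z_\pm(a)$ be the value of $\langle V_\pm\rangle-\langle G_\pm\rangle$ at $\bar y=0$. We need two properties of these series.

\begin{enumerate}
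\item[(a)] \emph{For general $\bar y$, the two differences are $Z_+(ae^{\bar y})$ and $e^{(\hbar/R)\sum\bar y_k}Z_-(ae^{\bar y})$.}

For $V_\pm$ this dependence on $\bar y$ is clear from \eqref{c}. The genus $g\ge1$ part of $\langle G_\pm\rangle$ is a sum of integrals of $\la_g$, with one insertion $\g_\pm/(z_\pm-\psi_0)$ and any number of insertions $\bar\phi=\sum\bar y_kF_k$. Compare $\psi_0$ with the class pulled back from $\M_{g,1}$ \cite{KM}. The sum becomes the one-point integral for the theory translated by $\bar\phi$, with $\g_\pm$ replaced by the class dual to $z_\pm\,d\theta_\pm(\bar y)$. The divisor equation now gives (a).

\item[(b)] \emph{$Z_+/a_1$ vanishes at $s_r=0$, and $a_NZ_-$ vanishes at $s_1=0$.}

At $s_r=0$, the theory $\Omega$ splits into the contribution of $x_N$ and the theory of the open subsurface $\mathcal A_{r-1}$ containing $x_1,\dots,x_r$. The class $\g_+$ becomes the corresponding class of this subsurface, which has the same $L$ and $\hbar$. So the first claim follows from \eqref{c} and the induction hypothesis. For the second, use the subsurface containing $x_2,\dots,x_N$, which has the same $R$ and $\hbar$.
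\end{enumerate}

Suppose that $e^{\ad X}G_\pm\equiv V_\pm$ modulo $\hbar^m$, where $m\ge1$ and $TX=0$. By Lemma \ref{rigid}, the coefficient of $\hbar^m$ in $V_\pm-e^{\ad X}G_\pm$ is a trivial deformation plus $\sum c_{k,g}\delta^{k,g}$. Conjugation preserves vacuum eigenvalues, so \eqref{vac} gives
$$\langle V_\pm\rangle-\langle G_\pm\rangle=\hbar^m\sum_k(a_ke^{\bar y_k})^{\pm1}w_k^\pm+O(\hbar^{m+1}),\qquad w_k^\pm=\sum_gc_{k,g}v_g^\pm(u).$$
Compare this with (a), and differentiate once and twice in $\bar y$. We find that the $w_k^\pm$ do not depend on $a_1,\dots,a_N$. By (b), $w_k^+=0$ for $k<N$, and $w_k^-=0$ for $k>1$. For either sign, the series $v_g^\pm$ have distinct orders in $u$. Since $N\ge2$, all $c_{k,g}$ vanish.

The deformation is thus trivial, and we can correct $X$ by a multiple of $\hbar^m$. Passing to the limit proves the first assertion. For uniqueness, apply the last assertion of Lemma \ref{rigid} to the lowest coefficient in $\hbar$ of the difference of two candidates.
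\epf

\subsubsection*{Proof of Theorem \ref{ring}}
We may discard the Casimir part of $X$. Write $X=\int f$, and let $U=\exp(u^{-1}\oint f(x))$ at $\bar y=0$. By \eqref{comm}, $U$ conjugates the operator of $G_+$ into $c(L)\mathsf V$.

At $\hbar=0$, the operator $\mathsf V$ is diagonal in the fermionic basis, which is indexed by $N$-tuples of partitions $\nu^1,\dots,\nu^N$. Up to a common nonzero factor, its eigenvalues are
$$\sum_ka_k\sum_{i\ge1}e^{u\e(\nu^k_i-i+1/2)},$$
where the geometric tails are summed. These are distinct, so $\mathsf V$ has simple spectrum over $\bK$. By Lemma \ref{geometric}, $U^{-1}\mathsf VU$ lies in $Q_n$. As $\dim Q_n=\dim\cF_n$, it generates $Q_n$.
\epf

\section{Divisor operators}\label{s:div}
\subsection{Reflection operators}\label{s:refl}
Let $N\ge2$, and work in a window of $N$ consecutive indices containing $j$ and $j+1$. Put
$$W=b_j-b_{j+1},\qquad Z=e^{\hbar\pa/2}b_j+e^{-\hbar\pa/2}b_{j+1}.$$
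By \eqref{b}, the modes of $W$ commute with those of $Z$ and of the other $b_i$. The field $a\,\no{e^{b_j(x)}}+a'\,\no{e^{b_{j+1}(x)}}$ is the product of an exponential in $Z$ with
\begin{equation}\label{vir}
a\,\no{e^{w(x-u\hbar/2)}}+a'\,\no{e^{-w(x+u\hbar/2)}},\qquad\text{where } w=\frac{W}{2\cosh(\hbar\pa/2)} .
\end{equation}
The modes of $w$ satisfy
$$[w_m,w_{-m}]=-\frac{(1-q_3^m)(1-q_4^m)}{m(1+q_3^mq_4^m)},\qquad q_i=e^{u\e_i}.$$
Thus, at $\bar y=0$, the field \eqref{vir} is $\sqrt{aa'}$ times the free field realization of the deformed Virasoro algebra \cite{SKAO}, with highest weight $\sqrt{a/a'}+\sqrt{a'/a}$. For generic parameters this Fock module is an irreducible Verma module \cite{SKAO,BP}. So it depends only on the highest weight, which is symmetric in $a$ and $a'$.

It follows that there is a unique operator $\mathsf R=\mathsf R_j(a,a')$ which fixes the vacuum, commutes with the modes of $Z$ and of the other $b_i$, and satisfies
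\begin{equation}\label{R}
\mathsf R\,\big(a'\,\no{e^{b_j(x)}}+a\,\no{e^{b_{j+1}(x)}}\big)\,\mathsf R^{-1}=a\,\no{e^{b_j(x)}}+a'\,\no{e^{b_{j+1}(x)}} .
\end{equation}
It preserves each $\cF_n$. Its entries are rational functions, since they are the unique solution of a linear system. For general $\bar y$, we absorb the zero modes into $a$ and $a'$ and let $\mathsf R$ also exchange $\bar y_j$ and $\bar y_{j+1}$. Then \eqref{R} still holds.

\begin{lemma}\label{Rlocal}
Conjugation by $\mathsf R_j(a,a')$ induces an automorphism of the vertex algebra $\cH$.
\end{lemma}
\bpf
Consider $Z$, the other $b_i$, and $a'e^{b_j}+ae^{b_{j+1}}-a-a'$. Since $a\ne a'$, their parts of weight one form a basis. So every element of $\cH$ is a series in iterated vertex algebra products of these elements and their derivatives, converging in weight. By \eqref{R}, conjugation by $\mathsf R$ takes the field of each generator to the field of an element of $\cH$. It respects operator products. It is also continuous, because $\mathsf R^{\pm1}$ has a pole of finite order in $u$ on each $\cF_n$. The same holds for $\mathsf R^{-1}$.
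\epf

Vertex algebra products agree with commutative products up to terms whose degree is higher by at least two. So we may compute this automorphism modulo degree two as an ordinary change of variables. Let $b'$ be the image of $b$, and write
$$b'_{j+1}=b_j+\rho,\qquad b'_j=b_{j+1}+\rho',\qquad \kappa=ae^{y_j},\qquad\kappa'=a'e^{y_{j+1}} .$$
Equation \eqref{R} gives $\kappa\rho+\kappa'\rho'=0$, and the invariance of $Z$ gives $\rho+\rho'=\hbar\,\pa(y_j-y_{j+1})$. Hence, modulo degree two,
\begin{equation}\label{first}
\rho=-\frac{\hbar\kappa'}{\kappa-\kappa'}\,\pa(y_j-y_{j+1}),\qquad\rho'=\frac{\hbar\kappa}{\kappa-\kappa'}\,\pa(y_j-y_{j+1}).
\end{equation}

\subsection{Proof of Theorem \ref{divisors}}
Let $\mathsf K$ be the product of operators in the theorem. By Lemma \ref{Rlocal}, conjugation by $\mathsf K$ induces an automorphism $\Phi$ of $\cH$. The reflections move the label $a_k$ past the other $N-1$ labels, and $\mathsf C$ restores the original order. Neither step changes the integral of the sum of the exponentials. So $\Phi$ fixes $V_+$.

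Apply \eqref{first} at each reflection, and use $b_{k-1}=e^{-L\pa}b_{k+N-1}$ at the end. Modulo degree two, we find
\begin{align*}
\Phi(y_l)&=y_l+\frac{\hbar\kappa_k}{\kappa_k-\kappa_l}\,\pa(y_k-y_l)\qquad(l\ne k),\\
\Phi(y_k)&=y_k-L\,\pa y_k-\sum_{l\ne k}\frac{\hbar\kappa_l}{\kappa_k-\kappa_l}\,\pa(y_k-y_l).
\end{align*}
By \eqref{product} and the relation $\sum F_l=L\cdot1$, this says that
$$\Phi(\phi)=\phi-F_k*\pa\phi\quad\text{modulo degree two}.$$

Let $D=e^{\ad X}\int G_{F_k,0}$, with $X$ as in Theorem \ref{conjugate}. It commutes with $V_+$. Its symbol is the derivative of the genus zero potential along $F_k$, so $[D,\phi]=F_k*\pa\phi$ modulo degree two. Therefore $\Psi=\Phi\circ e^{\ad D}$ is an automorphism of $\cH$ which fixes $V_+$, and $\Psi-1$ raises degree by at least two.

If $\Psi-1$ raises degree by at least $j\ge2$, its leading term is an evolutionary vector field preserving the Poisson bracket. Such a vector field is Hamiltonian \cite{Ge}, with a Hamiltonian of degree $j-1\ge1$. Removing these terms one after another, we obtain $\Psi=e^{\ad K}$ for some $K\in\fg$ with zero symbol. Since $\Psi$ fixes $V_+$, we have $[K,V_+]=0$. The last assertion of Lemma \ref{rigid}, applied to the lowest coefficient of $K$ in $\hbar$, gives $K=0$.

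Thus $\Phi=e^{-\ad D}$. Now set $\bar y=0$. By \eqref{comm} and Lemma \ref{geometric}, the operators $\mathsf K$ and $U\exp(-u\mathsf D_{F_k})U^{-1}$ act in the same way on the Heisenberg algebra. Both fix the vacuum, so they are equal. The entries of $\mathsf C$ and of the $\mathsf R_j$ are rational, which gives the last assertion.
\epf

\section{Examples and remarks}\label{s:last}
\subsection{An example}
Take $n=1$, and put $h=e^{u\hbar/2}$. The vectors $v_l=b_{l,-1}|0\rangle$ span $\cF_1$ and satisfy $v_{l+N}=e^{uL}v_l$. By \eqref{b}, with $m=1$,
$$\Big(\mathsf V-\sum_ka_k\Big)(v_l-v_{l+1})=[\e_3][\e_4]\,\big(h^{-1}a_{l+1}v_{l+1}-ha_lv_l\big).$$
An eigen-covector $v_l\mapsto w_l$ with eigenvalue $\sum a_k-[\e_3][\e_4]\xi$ therefore satisfies
$$w_{l+1}(\xi-a_{l+1}/h)=w_l(\xi-ha_l).$$
Periodicity gives
\begin{equation}\label{one}
\prod_{k=1}^N\frac{\xi-ha_k}{\xi-a_k/h}=e^{uL}.
\end{equation}
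A reflection operator carries this covector to the covector with the same $\xi$ for the permuted labels. By Theorem \ref{divisors}, the eigenvalues of $\mathsf D_{F_k}$ are
$$\frac1u\log\frac{\xi-ha_k}{\xi-a_k/h},$$
where $\xi$ runs through the $N$ roots of \eqref{one}. At $u=0$ these are the eigenvalues of $F_k*$ on $\Ar$. The higher terms come from maps of higher genus, and they disappear in the unrefined limit.

\subsection{Closing remarks}\label{s:closing}
For general $n$, the Bethe ansatz of \cite{FJM} describes the eigenvalues of $\mathsf V$. In the normalization of the example, they are $\sum_ka_k-[\e_3][\e_4]\sum_{i=1}^n\xi_i$, where
$$\prod_{k=1}^N\frac{\xi_i-ha_k}{\xi_i-a_k/h}\ \prod_{j\ne i}\ \prod_{q\in\{q_3,\,q_4,\,h^2\}}\frac{\xi_i-\xi_j/q}{\xi_i-q\xi_j}=e^{uL},\qquad i=1,\dots,n .$$
These are the equations for the quantum $K$-theory of the moduli space of framed sheaves of rank $N$ on the plane \cite{AO}. For $r=0$ that space is $\Hilb^n(\bC^2)$. For general $r$ it is the mirror of $\Hilb^n(\Ar)$ under the duality of \cite{NO}, which exchanges the two factors of $Y$. Under this duality the operators of Theorem \ref{divisors} should become quantum multiplication by line bundles on $\Hilb^n(\Ar)$. We have not proved this geometric identification, and nothing in this paragraph is used above.

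Our theorems determine the refined multiplication operators up to one simultaneous conjugation. In particular, they give the trace on $\cF_n$ of every polynomial in the divisor operators. We have not computed the image under $U$ of the unit of the ring or of the pairing. That further information would be needed to match the partition functions of $Y\times C$, for curves $C$ of every genus, with $K$-theoretic counts of stable pairs.

\end{document}
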